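\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Base}{Base}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}

\title{On the smallest intersections of conjugate subgroups in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_1,\ldots,H_r$ be arbitrary subgroups of a finite group $G$, and let $M$ be the minimum of $|G:N|\prod_i|N:N\cap H_i|$ over the normal subgroups $N$ of $G$. We prove that the largest index of an intersection $H_1^{x_1}\cap\ldots\cap H_r^{x_r}$ lies between $M^{1-1/e}$ and $M$. We also prove that the base size of every permutation group of degree $n$ agrees, up to a factor $O(\log\log n)$, with the counting bound given by its normal subgroups. Both results are best possible. The proofs do not use the classification of finite simple groups.
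\end{abstract}

\section*{Introduction}

All groups in this paper are finite, and they act on the right on finite sets. The orbit of a point $\omega$ under a subgroup $K$ is written $\omega K$. The symbol $1$ stands for the identity element and for the trivial subgroup. We write $\log$ for the logarithm to base $2$, $\ln$ for the natural logarithm, and $e$ for its base. Probability and expectation are denoted by $\Prob$ and $\E$.

A {\em base} of a permutation group $G$ is a set of points with trivial pointwise stabilizer, and $\Base(G)$ is the least size of a base. If $G$ is transitive with point stabilizer $H$, then $\Base(G)$ is the least number of conjugates of $H$ that intersect trivially. A transitive group is {\em semiprimitive} if each of its normal subgroups is transitive or semiregular. Every primitive group is semiprimitive.

E.\,P.\,Vdovin and V.\,I.\,Zenkov \cite{VZ} study the conjecture that $O_\pi(G)$ is an intersection of five conjugates of any solvable $\pi$-Hall subgroup $H$ of $G$. We take up the general question behind this conjecture, with no restriction on the group or on the subgroups.

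\begin{prob}\label{Problem}
Given subgroups $H_1,\ldots,H_r$ of a group $G$, how small can the intersection
\begin{equation}\label{D}
D=H_1^{x_1}\cap\ldots\cap H_r^{x_r},\qquad x_1,\ldots,x_r\in G,
\end{equation}
be? In particular, how many conjugates of a subgroup are needed to obtain its core?
\end{prob}

Counting gives an obstruction. If $N\unlhd G$, then $|N:N\cap H_i^{x_i}|$ does not depend on $x_i$, so
\begin{equation}\label{Count}
|N:N\cap D|\le\prod_{i=1}^r|N:N\cap H_i|.
\end{equation}
Hence $|G:D|$ is never greater than
\begin{equation}\label{M}
M=\min_{N\unlhd G}\ |G:N|\prod_{i=1}^r|N:N\cap H_i|.
\end{equation}
Likewise, the base size of a transitive group $G\ne1$ with point stabilizer $H$ is never less than
\begin{equation}\label{Lambda}
\lambda=\max_{1\ne N\unlhd G}\ \frac{\log|N|}{\log|N:N\cap H|}.
\end{equation}
Counting of this kind is used in \cite{VZ} to pass from the five conjugates to a bound for $|H/O_\pi(G)|$ in terms of $|G:H|$. In \cite[Section~4]{Vdovin} the case $N=G$ serves as a lower bound for the base size.

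We prove that the implication can be reversed: counting in normal subgroups nearly determines the answer to Problem \ref{Problem}. For all $G$ and $H_1,\ldots,H_r$ we have (Theorem~\ref{MinMax})
$$
M^{1-1/e}\le\max_{x_1,\ldots,x_r}|G:H_1^{x_1}\cap\ldots\cap H_r^{x_r}|\le M,
$$
and for every transitive group $G$ of degree $n\ge2$ we have (Theorem~\ref{BaseSize})
$$
\lambda\le\Base(G)<\lambda(1+\ln\log n)+1.
$$
The second estimate extends to intransitive groups. The exponent $1-1/e$ cannot be increased and the coefficient of $\ln\log n$ cannot be decreased, even for metabelian groups or for groups with trivial solvable radical (Theorem~\ref{Sharp}).

Earlier work on Problem \ref{Problem} concerns special classes of subgroups. Three Sylow $p$-subgroups suffice to obtain $O_p(G)$, by D.\,S.\,Passman \cite{Passman} for $p$-solvable groups and by V.\,I.\,Zenkov \cite{Zenkov} in general. Solvable Hall subgroups are treated in \cite{Dolfi,VdovinReg,VZ,BVZ}, and other solvable subgroups in \cite{Seress,Vdovin,Burness,Baykalov}. Tuples of nonconjugate subgroups are studied in \cite{AB}.

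The closest result is L.\,Pyber's conjecture \cite{Pyber} that a primitive group of degree $n$ satisfies $\Base(G)=O(\log|G|/\log n)$. Its proof was completed by H.\,Duyan, Z.\,Halasi and A.\,Mar\'oti \cite{DHM}, and the bound $2\log|G|/\log n+24$ is obtained in \cite{HLM}. These proofs depend on the classification of finite simple groups. For semiprimitive groups of large degree not containing $\Alt_n$, the bound $4\sqrt n\log n$ is proved in \cite{MPR}. Pyber's bound fails for transitive groups: $\Z_2\wr\Z_m$ on $2m$ points has base size $m$, while $\log|G|/\log n$ is about $m/\log m$. This is why all normal subgroups appear in \eqref{Lambda}.

For primitive groups our estimate is weaker than that of \cite{HLM} by a factor of order $\log\log n$, and it does not give the small absolute constants in the results on Sylow and Hall subgroups. On the other hand, it holds for every permutation group and needs no classification.

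The main step is Theorem \ref{Reduction}, which transfers an inequality for orbit lengths from normal subgroups to all subgroups. It is a measuring argument in the spirit of A.\,Chermak and A.\,Delgado \cite{CD}, with random elements in place of subgroups. Multiplying two extremal objects to get a third is K.\,Ball's idea from the theory of Brascamp--Lieb inequalities; see \cite{BCCT}, and \cite{BJ} for homomorphisms of finite groups. Splitting a pair of random elements into a product and a fibre is also central in \cite{GGMT}. Our maps $x\mapsto\omega x$ are not homomorphisms, and we make up for this by averaging over $\omega$. The other borrowed ideas are the Poisson sampling of \cite{CCPV}, K.\,D.\,Blaha's analysis of the greedy algorithm \cite{Blaha}, and the fact that translates of a random set cover a group inefficiently (see \cite{BJR}).

\section{Preliminary results}

For a random variable $X$ with finitely many values, its {\em entropy} is
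$$h(X)=-\sum_x\Prob(X=x)\log\Prob(X=x).$$
The conditional entropy $h(X\mid Y)$ is the mean, over the values $y$ of $Y$, of the entropy of $X$ conditioned on $Y=y$. We use only the following three standard lemmas.

\begin{lem}\label{Entropy} {\em \cite[Chapter~2]{CT}}
\begin{itemize}
\item[{\em (a)}] If $X$ is uniform on a set of size $m$, then $h(X)=\log m$.
\item[{\em (b)}] $h(X,Y)=h(Y)+h(X\mid Y)$.
\item[{\em (c)}] $h(X\mid Y)\le h(X\mid f(Y))$ for every function $f$.
\item[{\em (d)}] $h(X\mid Y)\le h(X)$, with equality if and only if $X$ and $Y$ are independent.
\end{itemize}
\end{lem}

\begin{lem}\label{Shearer} {\em \cite{CGFS}}
Let $I$ and $T$ be finite sets, and let $A_1,\ldots,A_m$ be subsets of $I$ covering each element exactly $a\ge1$ times. If $Y\subseteq T^I$ and $Y_j$ is the projection of $Y$ to $T^{A_j}$, then $|Y|^a\le|Y_1|\cdots|Y_m|$.
\end{lem}

\begin{lem}\label{Chernoff} {\em \cite[Theorem~2.1]{JLR}}
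If $X$ is a binomial random variable with mean $\mu$ and $0<\delta<1$, then $\Prob(X\le(1-\delta)\mu)\le\exp(-\delta^2\mu/2)$.
\end{lem}

\section{Reduction to a normal subgroup}

Let $G$ act on $\Omega$, not necessarily faithfully or transitively. A {\em weight} is a function $w:\Omega\to[0,\infty)$ that is constant on each $G$-orbit. For a random element $X$ of $G$, with an arbitrary distribution, put
$$
\Phi(X)=\sum_{\omega\in\Omega}w(\omega)\,h(\omega X),\qquad F(X)=h(X)-\Phi(X).
$$
If $X$ is uniform on a subgroup $K$, then $\omega X$ is uniform on $\omega K$, and so
\begin{equation}\label{Uniform}
F(X)=\log|K|-\sum_{\omega\in\Omega}w(\omega)\log|\omega K|.
\end{equation}

\begin{teo}\label{Reduction}
For every weight, $F$ attains its maximum at the uniform distribution on some normal subgroup of $G$.
\end{teo}

\begin{proof}
The function $F$ is continuous on the compact set of distributions on $G$. Let $F^*$ be its maximum, and call $X$ {\em extremal} if $F(X)=F^*$. For $a,b\in G$ we have $h(aXb)=h(X)$ and $h(\omega aXb)=h((\omega a)X)$. Since $w(\omega a)=w(\omega)$, it follows that $F(aXb)=F(X)$.

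We first show that the product $Z=XY$ of independent extremal elements $X$ and $Y$ is extremal. For a value $z$ of $Z$, let $X_z$ be $X$ conditioned on $Z=z$. The pairs $(X,Y)$ and $(X,Z)$ determine each other, so
\begin{equation}\label{Split}
h(X)+h(Y)=h(Z)+\sum_z\Prob(Z=z)\,h(X_z).
\end{equation}
Fix $\omega\in\Omega$. Conditioned on $\omega X=\alpha$, the point $\omega Z$ is distributed as $\alpha Y$. We expand $h(\omega X,\omega Z)$ in two ways by Lemma \ref{Entropy}(b) and apply Lemma \ref{Entropy}(c):
\begin{align}
h(\omega X)+\sum_{\alpha\in\Omega}\Prob(\omega X=\alpha)\,h(\alpha Y)
&=h(\omega Z)+h(\omega X\mid\omega Z)\notag\\
&\ge h(\omega Z)+\sum_z\Prob(Z=z)\,h(\omega X_z).\label{Point}
\end{align}
For every $\alpha\in\Omega$,
$$
\sum_{\omega}w(\omega)\Prob(\omega X=\alpha)=\sum_{x\in G}\Prob(X=x)\,w(\alpha x^{-1})=w(\alpha).
$$
Therefore, multiplying \eqref{Point} by $w(\omega)$ and summing over $\omega$, we get
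$$
\Phi(X)+\Phi(Y)\ge\Phi(Z)+\sum_z\Prob(Z=z)\,\Phi(X_z).
$$
Together with \eqref{Split} this gives
$$
2F^*=F(X)+F(Y)\le F(Z)+\sum_z\Prob(Z=z)\,F(X_z)\le F(Z)+F^*.
$$
Thus $Z$ is extremal.

The extremal distributions form a compact set, so we can choose an extremal $X$ with $h(X)$ as large as possible. Let $S=\{x\in G\mid\Prob(X=x)>0\}$. After a translation we may assume that $1\in S$. Take $g\in G$, and let $Y$ be independent of $X$ and distributed as $g^{-1}Xg$. Then $Y$ and $XY$ are extremal, whence
$$h(XY)\le h(X)=h(XY\mid Y).$$
By Lemma \ref{Entropy}(d), $XY$ is independent of $Y$. In other words, the distribution of $Xy$ is the same for all $y\in S^g$. As $1\in S^g$, it is the distribution of $X$.

The elements $y$ for which $Xy$ is distributed as $X$ form a subgroup. We have shown that this subgroup contains the normal closure $N$ of $S$. So the distribution of $X$ is supported in $N$ and is invariant under right multiplication by $N$. Hence $X$ is uniform on $N$.
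\end{proof}

\begin{cor}\label{Transfer}
Let $w$ be a weight and let $c\ge0$. If the inequality
$$\sum_{\omega\in\Omega}w(\omega)\log|\omega K|\ge c\log|K|$$
holds for all normal subgroups $K$ of $G$, then it holds for all subgroups $K$ of~$G$.
\end{cor}

\begin{proof}
We may assume that $c>0$. Define $F$ using the weight $w/c$. By Theorem \ref{Reduction} and \eqref{Uniform}, the maximum of $F$ is at most $0$. Now apply \eqref{Uniform} to an arbitrary subgroup.
\end{proof}

\section{Intersection of conjugate subgroups in arbitrary groups}

Let $H_1,\ldots,H_r$ be subgroups of $G$. Let $\Omega_i$ be the set of right cosets of $H_i$, let $\Omega$ be the disjoint union of the $\Omega_i$, and put $w(\omega)=1/|\Omega_i|$ for $\omega\in\Omega_i$. For $K\le G$ define
$$
\varphi_i(K)=\sum_{\omega\in\Omega_i}w(\omega)\log|\omega K|,\qquad\varphi(K)=\sum_{i=1}^r\varphi_i(K).
$$
If $N\unlhd G$, then $\varphi(N)=\sum_i\log|N:N\cap H_i|$.

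We construct a normal series $1=N_0<N_1<\ldots<N_s=G$. Given $N_{j-1}\ne G$, let $N_j$ be a normal subgroup of $G$ properly containing $N_{j-1}$ for which the ratio
$$
c_j=\frac{\varphi(N_j)-\varphi(N_{j-1})}{\ell_j},\qquad\text{where }\ell_j=\log|N_j:N_{j-1}|,
$$
is as small as possible. The subgroup $N_{j+1}$ is also available at step $j$, and its ratio there is a mean of $c_j$ and $c_{j+1}$ with positive coefficients. Hence
$$0\le c_1\le c_2\le\ldots\le c_s.$$
This construction uses only the normal subgroups of $G$ and the orders of their intersections with the $H_i$. The next theorem estimates the order of $D$ from these data.

\begin{teo}\label{Layers}
Let $D$ be given by \eqref{D}. For all $x_1,\ldots,x_r\in G$,
$$\log|D|\ge\sum_{j=1}^s\max\{0,1-c_j\}\,\ell_j.$$
If $x_1,\ldots,x_r$ are independent and uniform in $G$, then
$$\E\log|D|\le\sum_{j=1}^se^{-c_j}\,\ell_j.$$
\end{teo}

\begin{proof}
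Let $q$ be the number of indices $j$ with $c_j<1$. By \eqref{Count},
$$\log|D|\ge\log|N_q|-\varphi(N_q)=\sum_{j\le q}(1-c_j)\ell_j.$$
This is the first inequality. The proof of the second has three steps.

{\bfseries (I)} We show that for every $K\le G$ and every $j\ge1$,
\begin{equation}\label{OneLayer}
\varphi(K\cap N_j)-\varphi(K\cap N_{j-1})\ge c_j\log|K\cap N_j:K\cap N_{j-1}|.
\end{equation}
Put $L=N_{j-1}$. The group $G/L$ acts on the set of $L$-orbits $\bar\omega=\omega L$. Assigning to each $L$-orbit the sum of the values of $w$ on it, we obtain a weight for this action. For $U\le G$ put
$$\bar\varphi(U)=\sum_{\omega\in\Omega}w(\omega)\log|\bar\omega U|,$$
where $|\bar\omega U|$ is the length of the $U$-orbit of $\bar\omega$ in the set of $L$-orbits. If $L\le N\unlhd G$, then $|\omega N|=|\bar\omega N|\,|\omega L|$. By the choice of $c_j$,
$$\bar\varphi(N)=\varphi(N)-\varphi(L)\ge c_j\log|N:L|.$$
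Corollary \ref{Transfer}, applied to $G/L$, now gives $\bar\varphi(U)\ge c_j\log|U:U\cap L|$ for every $U\le G$. The stabilizer of $\bar\omega$ in $U$ contains $U\cap L$, so $|\omega U|\ge|\bar\omega U|\,|\omega(U\cap L)|$. Thus $\varphi(U)-\varphi(U\cap L)\ge\bar\varphi(U)$. Taking $U=K\cap N_j$, we obtain \eqref{OneLayer}.

{\bfseries (II)} We estimate the stabilizer of a random number of random points. For a vector $k=(k_1,\ldots,k_r)$ of nonnegative integers, choose $k_i$ uniform points in $\Omega_i$ for each $i$, all choices being independent. Let $K_k$ be the pointwise stabilizer of the chosen points, and put $u_j(k)=\E\log|K_k\cap N_j|$. Let $\delta_i$ be the $i$-th unit vector. The orbit-stabilizer theorem gives
\begin{equation}\label{Step}
u_j(k)-u_j(k+\delta_i)=\E\,\varphi_i(K_k\cap N_j).
\end{equation}
For $t\ge0$ we average over independent Poisson variables $k_i$ with mean $t$, that is, we put
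$$
p_t(k)=\prod_{i=1}^r\frac{e^{-t}t^{k_i}}{k_i!},\qquad y_j(t)=\sum_kp_t(k)\,u_j(k).
$$
Then $y_0=0$ and $y_j(0)=\ell_1+\ldots+\ell_j$. Since $u_j$ is bounded, the series can be differentiated termwise. By \eqref{Step} and \eqref{OneLayer},
\begin{align*}
y_j'(t)&=\sum_kp_t(k)\sum_{i=1}^r\bigl(u_j(k+\delta_i)-u_j(k)\bigr)=-\sum_kp_t(k)\,\E\,\varphi(K_k\cap N_j)\\
&\le-\sum_{a=1}^jc_a\bigl(y_a(t)-y_{a-1}(t)\bigr).
\end{align*}
Put $z_j(t)=y_j(t)-\sum_{a\le j}e^{-c_at}\ell_a$. Then $z_0=0$, $z_j(0)=0$, and
$$
z_j'\le-\sum_{a=1}^jc_a(z_a-z_{a-1})=-c_jz_j+\sum_{a=1}^{j-1}(c_{a+1}-c_a)z_a.
$$
Suppose that $z_a\le0$ for all $a<j$. Since $c_{a+1}\ge c_a$, the function $e^{c_jt}z_j(t)$ is nonincreasing, so $z_j\le0$. By induction $z_s\le0$. In particular,
\begin{equation}\label{Poisson}
y_s(1)\le\sum_{j=1}^se^{-c_j}\ell_j.
\end{equation}

{\bfseries (III)} We return to one point in each $\Omega_i$. Adding a point can only make $K_k$ smaller, and $\varphi_i$ is monotone under inclusion. So the right-hand side of \eqref{Step} is nonincreasing in $k_i$. This means that $u_s$ is convex in each variable separately. A convex function $f$ on the nonnegative integers satisfies $f(m)\ge f(1)+(m-1)(f(1)-f(0))$. Hence its mean under a distribution with mean $1$ is at least $f(1)$. Applying this to $k_1,\ldots,k_r$ in turn, we get $y_s(1)\ge u_s(1,\ldots,1)$. The stabilizer of the coset $H_ix_i$ is $H_i^{x_i}$, so $u_s(1,\ldots,1)=\E\log|D|$. Now \eqref{Poisson} completes the proof.
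\end{proof}

\begin{teo}\label{MinMax}
Let $H_1,\ldots,H_r$ be subgroups of a group $G$, and let $M$ be given by \eqref{M}.
\begin{itemize}
\item[{\em (a)}] The largest index of a subgroup $H_1^{x_1}\cap\ldots\cap H_r^{x_r}$ in $G$ is at least $M^{1-1/e}$ and at most $M$.
\item[{\em (b)}] Suppose that
\begin{equation}\label{Hyp}
\prod_{i=1}^r|N:N\cap H_i|\ge|N|^c\quad\text{for every }N\unlhd G.
\end{equation}
Then $H_1^{x_1}\cap\ldots\cap H_r^{x_r}\ne1$ for at most a proportion $e^{-c}\log|G|$ of the tuples $(x_1,\ldots,x_r)\in G^r$.
\end{itemize}
Thus for $G\ne1$ condition \eqref{Hyp} with $c=1$ is necessary, and with $c>\ln\log|G|$ is sufficient, for some conjugates of $H_1,\ldots,H_r$ to intersect trivially.
\end{teo}

\begin{proof}
(a) The upper bound follows from \eqref{Count}, since $|G:D|\le|G:N|\,|N:N\cap D|$. With $q$ as in the preceding proof,
$$\log M\le\log|G:N_q|+\varphi(N_q)=\sum_j\min\{1,c_j\}\,\ell_j.$$
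For $t\ge0$ we have $1-e^{-t}\ge(1-1/e)\min\{1,t\}$. So Theorem \ref{Layers} gives
$$\E\log|G:D|\ge\sum_j(1-e^{-c_j})\ell_j\ge(1-1/e)\log M,$$
and some tuple reaches at least this mean value.

(b) Condition \eqref{Hyp} implies that $c_j\ge c$ for all $j$. Since $\log|D|\ge1$ whenever $D\ne1$, Theorem \ref{Layers} gives $\Prob(D\ne1)\le\E\log|D|\le e^{-c}\log|G|$. The last assertion follows from (b) and \eqref{Count}.
\end{proof}

We turn to bases. For $1\ne G\le\Sym(\Omega)$, let $\lambda(G)$ be the minimum of $\sum_\omega w(\omega)$ over the functions $w:\Omega\to[0,\infty)$ such that
\begin{equation}\label{LP}
\sum_{\omega\in\Omega}w(\omega)\log|\omega N|\ge\log|N|\quad\text{for every }N\unlhd G.
\end{equation}
The length $|\omega N|$ is constant on each $G$-orbit. So we may average $w$ over the $G$-orbits, and the minimum is attained at a weight. If $G$ is transitive, then $\lambda(G)$ is the number \eqref{Lambda}.

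\begin{teo}\label{BaseSize}
Let $G\ne1$ be a permutation group of degree $n$, and let $\lambda=\lambda(G)$. Then
$$\lambda\le\Base(G)<\lambda(1+\ln\log n)+1.$$
More precisely, either $\lambda=\Base(G)=1$, or $\lambda>1$ and
\begin{equation}\label{Precise}
\Base(G)\le\left\lceil\frac{\ln\log n}{\ln(\lambda/(\lambda-1))}\right\rceil+\lfloor\lambda\rfloor.
\end{equation}
\end{teo}

\begin{proof}
An element of $G$ is determined by the images of the points of a base. So the indicator function of a base satisfies \eqref{LP}, and $\lambda\le\Base(G)$. Taking $N=G$ in \eqref{LP}, we see that $\lambda\ge1$ and $\log|G|\le\lambda\log n$.

Let $w$ be a weight of total sum $\lambda$ satisfying \eqref{LP}. By Corollary \ref{Transfer}, every subgroup $K$ of $G$ satisfies
$$\log|K|\le\sum_\omega w(\omega)\log|\omega K|\le\lambda\max_\omega\log|\omega K|.$$
Put $G_0=G$, and let $G_{k+1}$ be the stabilizer in $G_k$ of a point in a longest $G_k$-orbit. Then
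\begin{equation}\label{Decay}
\log|G_k|\le(1-1/\lambda)^k\log|G|.
\end{equation}
If $\lambda=1$, then $G_1=1$. Let $\lambda>1$, and let $k$ be the first summand in \eqref{Precise}. Then $\log|G_k|\le\log|G|/\log n\le\lambda$. Each further step at least halves the order of a nontrivial group, so $G_{k+\lfloor\lambda\rfloor}=1$. This proves \eqref{Precise}. The simpler bound follows from $\ln(\lambda/(\lambda-1))\ge1/\lambda$.
\end{proof}

We record three special cases. The first shows that the number of Hall subgroups needed to obtain $O_\pi(G)$ can be estimated from the orders of the normal subgroups of $G/O_\pi(G)$ alone. Here $m_{\pi'}$ is the $\pi'$-part of an integer $m$.

\begin{cor}
Let $H$ be a $\pi$-Hall subgroup, not necessarily solvable, of a group $G\ne1$ with $O_\pi(G)=1$. Put $\lambda=\max_{1\ne N\unlhd G}\log|N|/\log|N|_{\pi'}$. Then the least number of conjugates of $H$ with trivial intersection is at least $\lambda$ and less than $\lambda(1+\ln\log|G:H|)+1$.
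\end{cor}

\begin{proof}
The action on the cosets of $H$ is faithful, and $|N:N\cap H|=|N|_{\pi'}$ for every $N\unlhd G$.
\end{proof}

\begin{cor}
Let $G$ be a semiprimitive group of degree $n\ge2$ with point stabilizer $H$. Then
$$\Base(G)<\frac{\log|G|}{\log n}\,(1+\ln\log n)+1.$$
Moreover, $\Base(G)\le k$ for every positive integer $k$ with $(\log|H|)^k<(\log|G|)^{k-1}$.
\end{cor}

\begin{proof}
The ratio in \eqref{Lambda} is $1$ if $N$ is semiregular, and $\log|N|/\log n$ if $N$ is transitive. So $\lambda=\log|G|/\log n$ and $1-1/\lambda=\log|H|/\log|G|$. Apply Theorem \ref{BaseSize} and \eqref{Decay}.
\end{proof}

\begin{cor}
Let $V$ be a finite vector space, let $1\ne A\le\GL(V)$ be arbitrary, and put $\beta=\max_{1\ne B\unlhd A}\log|B|/\log|[V,B]|$. Then the action of $A$ on $V$ satisfies
$$\beta\le\Base(A)<(1+\beta)(1+\ln\log|V|).$$
\end{cor}

\begin{proof}
Each $B$-orbit lies in a coset of $[V,B]$, which gives the lower bound. The affine group $G=V\rtimes A$ is transitive on $V$, and $\Base(G)=\Base(A)+1$. Let $1\ne N\unlhd G$, put $W=N\cap V$, and let $B$ be the image of $N$ in $A$. Then $[V,B]\le W$, so $|N|=|W|\,|B|\le|W|^{1+\beta}$. The $N$-orbits have length at least $|W|$. Hence $\lambda(G)\le1+\beta$, and Theorem \ref{BaseSize} applies.
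\end{proof}

\section{Intersection of conjugate subgroups in wreath products}

In this section we show that the preceding estimates are sharp. Fix a group $T\ne1$, and let $G=T\wr\Z_m$ be the regular wreath product with base group $B=T^{\Z_m}$. For $T=\Z_2$ this group is metabelian, and for $T=\Alt_5$ its solvable radical is trivial.

For a nonempty set $A\subseteq\Z_m$ put
$$H_A=\{f\in B\mid f(a)=1\text{ for all }a\in A\}.$$
The conjugates of $H_A$ are the subgroups $H_{A+j}$, $j\in\Z_m$, and the intersection of those with $j\in J$ is $H_{A+J}$. In particular, $G$ acts faithfully on the $n=m|T|^{|A|}$ cosets of $H_A$. Its base size in this action is the least number of translates of $A$ that cover $\Z_m$.

\begin{lem}\label{Wreath}
We have $|N:N\cap H_A|\ge|N|^{|A|/m}$ for every $N\unlhd G$, with equality for $N=B$. Thus $\lambda(G)=m/|A|$.
\end{lem}

\begin{proof}
Put $Y=N\cap B$. Since $Y\unlhd G$, its projections to the $m$ groups $T^{A+j}$ all have order $|Y:Y\cap H_A|$. Lemma \ref{Shearer} gives $|Y:Y\cap H_A|\ge|Y|^{|A|/m}$. Hence $|N:N\cap H_A|=|N:Y|\,|Y:Y\cap H_A|\ge|N|^{|A|/m}$. Finally, $|B:H_A|=|T|^{|A|}$.
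\end{proof}

\begin{lem}\label{RandomSet}
Fix $p,\varepsilon\in(0,1)$. For all sufficiently large $m$ there is a set $A\subseteq\Z_m$ with $|A|\ge pm$ and the following property. If $r\ge1$ and $(1-p)^r\ge m^{\varepsilon-1}$, then any $r$ translates of $A$ leave at least $(1-\varepsilon)(1-p)^rm$ points uncovered.
\end{lem}

\begin{proof}
Put each point in $A$ independently with probability $p$. Fix $r$ as in the statement, so that $r=O(\ln m)$, and fix a nonempty set $J\subseteq\Z_m$ with $|J|\le r$. A point $x$ lies outside $A+J$ exactly when $x-J$ misses $A$. This has probability $(1-p)^{|J|}\ge(1-p)^r$.

The set $x-J$ meets $y-J$ for fewer than $r^2$ points $y\ne x$. So a greedy colouring divides $\Z_m$ into at most $r^2$ classes, in each of which the sets $x-J$ are pairwise disjoint. Discard the classes of size less than $\varepsilon m/(2r^2)$; they contain at most $\varepsilon m/2$ points in all. In each remaining class the number of uncovered points is binomial, with mean at least $\varepsilon m^\varepsilon/(2r^2)$. By Lemma \ref{Chernoff}, it falls below $1-\varepsilon/2$ times its mean with probability at most $\exp(-\varepsilon^3m^\varepsilon/(16r^2))$. If this happens in no class, then at least $(1-\varepsilon/2)^2(1-p)^rm\ge(1-\varepsilon)(1-p)^rm$ points are uncovered.

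There are $\exp(O(\ln^2m))$ choices of $r$, $J$ and the class. So the required property holds with probability tending to $1$. By the central limit theorem $\Prob(|A|\ge pm)$ tends to $1/2$, and the lemma follows.
\end{proof}

\begin{teo}\label{Sharp}
Fix $T\ne1$, $\eta>0$, $c_0>0$ and $\lambda_0>1$. For all sufficiently large $m$, the group $G=T\wr\Z_m$ has the following properties.
\begin{itemize}
\item[{\em (a)}] There are subgroups $H_1=\ldots=H_r$ satisfying \eqref{Hyp} with $c=c_0$, such that every intersection \eqref{D} has $\log|D|\ge(e^{-c_0}-\eta)\log|G|$.
\item[{\em (b)}] There are subgroups $H_1=\ldots=H_r$ satisfying \eqref{Hyp} with $c=(1-\eta)\ln\log|G|$, such that every intersection \eqref{D} is nontrivial.
\item[{\em (c)}] There is a faithful transitive action of $G$, of degree $n\ge m$, in which $\lambda(G)\le\lambda_0$ and
$$\Base(G)\ge(1-\eta)\frac{\ln\log n}{\ln(\lambda_0/(\lambda_0-1))}.$$
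\end{itemize}
\end{teo}

\begin{proof}
In each case we use $H_A$, where $A$ is given by Lemma \ref{RandomSet} for a suitable $p$ and a sufficiently small $\varepsilon$. By Lemma \ref{Wreath}, $r$ copies of $H_A$ satisfy \eqref{Hyp} with $c=rp$, and $\lambda(G)\le1/p$.

(a) Fix $r>c_0$ with $(1-c_0/r)^r>e^{-c_0}-\eta/2$, and put $p=c_0/r$. For large $m$, every intersection $D$ of $r$ conjugates of $H_A$ satisfies
$$\log|D|\ge(1-\varepsilon)(1-p)^rm\log|T|.$$
The claim follows because $\log|G|=m\log|T|+\log m$.

(b), (c) Put
$$r=\left\lfloor\frac{(1-\varepsilon)\ln m}{\ln(1/(1-p))}\right\rfloor.$$
By Lemma \ref{RandomSet}, no $r$ translates of $A$ cover $\Z_m$. So any $r$ conjugates of $H_A$ intersect nontrivially, and $\Base(G)>r$. Both $\ln\log|G|$ and $\ln\log n$ equal $\ln m+O(1)$. For (b), choose $p$ so small that $p/\ln(1/(1-p))>1-\eta/2$. Then $rp\ge(1-\eta)\ln\log|G|$ for large $m$. For (c), choose $p=1/\lambda_0$.
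\end{proof}

Part (a) shows that the factors $e^{-c_j}$ in Theorem \ref{Layers} are sharp. For $c_0=1$ it gives $M=|G|$ and $|G:D|\le M^{1-1/e+\eta}$, so the exponent in Theorem \ref{MinMax}(a) is best possible. The upper bound $M$ there is attained when all $H_i$ are normal, as one sees by taking $N=H_1\cap\ldots\cap H_r$. Parts (b) and (c) show that the threshold in Theorem \ref{MinMax} and the main term of \eqref{Precise} are asymptotically sharp.

Finally, \eqref{Precise} is exact to within $1$ for an explicit infinite family. Let $T=\Z_2$ and $m=2^d-1$ with $d\ge2$. Identify $\Z_m$ with the multiplicative group of the field of order $2^d$, and let $A$ be the set of elements of absolute trace $1$. The translates of $A$ are the complements of the linear hyperplanes over the prime field. Covering all nonzero vectors takes exactly $d$ of them, so $\Base(G)=d$. Here $1<\lambda(G)=m/2^{d-1}<2$ and $\log n<2^{d-1}+d\le2^d$. Therefore the right-hand side of \eqref{Precise} is at most $d+1$.

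\end{document}
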